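\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{unnumberedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Cat}{\mathscr{C}at}
\newcommand{\CatR}{\Cat^{R}_{(\infty,\infty)}}
\newcommand{\CatL}{\Cat^{L}_{(\infty,\infty)}}
\newcommand{\CatC}{\Cat^{\mathrm{coind}}_{(\infty,\infty)}}
\newcommand{\CatW}{\Cat^{\omega}_{(\infty,\infty)}}
\newcommand{\ocat}{\omega\mathcal{C}\!\mathit{at}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
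\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\ho}{\mathrm{ho}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Lc}{L^{\mathrm{coind}}}
\newcommand{\cpt}{\mathrm{cpt}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\id}{id}

\title{About the universality of the walking coinductive equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The localization from right to left $(\infty,\infty)$-categories contracts the walking coinductive equivalence, but it is known to invert strictly more than this forces. We prove that the excess is invisible to functors that preserve filtered colimits: such a functor to spaces factors through the localization if and only if it is unaffected by collapsing coinductive equivalences. These functors form an $\infty$-topos, and we show that its points are exactly the left $(\infty,\infty)$-categories. The left theory thus acquires a universal property in terms of the walking coinductive equivalence. We also give an explicit formula for the localization, and an analogous factorization theorem for strict $\omega$-categories.
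\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An $(\infty,n+1)$-category can be turned into an $(\infty,n)$-category by discarding its non-invertible $(n+1)$-cells, or by inverting them. Passing to the limit over $n$ yields two theories of $(\infty,\infty)$-categories, called \emph{right} and \emph{left} respectively. By \cite{GH-hyper,ORW1}, they are related by an adjunction
\begin{equation}\label{localization}\tag{$\star$}
L\colon\CatR\rightleftarrows\CatL:R
\end{equation}
in which $R$ is fully faithful. Ozornova, Rovelli and Walde \cite{ORW2} point to the description of what $L$ forgets as a central problem.

Their paper treats the basic example. The strict walking coinductive equivalence $\cE$ of \cite{ORsurvey,HLOR} gives a saturated complicial set that is not contractible, although all of its finite-dimensional localizations are. The same happens for its weak counterpart $E$, which is built by attaching cells in $\CatR$ \cite{ORW1}. Hence $L$ inverts every \emph{collapse}, by which we mean a pushout of one of the suspensions $\Sigma^nE\to\cC[n]$ of the map from $E$ to the point.

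Collapses do not generate the localization \eqref{localization}. Inverting them produces the \emph{coinductively complete} $(\infty,\infty)$-categories. An example of Henry and Loubaton \cite[Construction~4.33]{HL}, adapted to the weak setting in \cite{ORW1}, shows that there are more of these than there are left ones. The conjecture that a stronger condition called $\omega$-completeness closes the gap was also disproved in \cite{ORW1}. So there are proper inclusions
\[
\CatL\subsetneq\CatW\subsetneq\CatC\subsetneq\CatR.
\]

We show that $E$ nevertheless determines $L$. Call a functor \emph{finitary} if it preserves filtered colimits, and call a finitary functor from $\CatR$ to spaces an \emph{invariant} if it inverts all collapses. The following combines Theorems~\ref{Factorization}, \ref{Classifying} and~\ref{Formula}.

\begin{unnumberedtheorem}
Let $\sT$ be the $\infty$-category of invariants.
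\begin{enumerate}[leftmargin=*]
\item A finitary functor from $\CatR$ to spaces is an invariant if and only if it factors through $L$. Each Postnikov truncation of an invariant is a sequential colimit of finitary functors $F_n$ such that $F_n(X)$ depends only on the homotopy $n$-category of $X$.
\item $\sT$ is an $\infty$-topos, and its $\infty$-category of points is $\CatL$. The point corresponding to $LX$ is evaluation at $X$. More generally, $\sT$ classifies left $(\infty,\infty)$-categories in every Postnikov complete $\infty$-topos.
\item Every $A$ in $\CatR$ has a sequence of cosimplicial resolutions $P_0^\bullet\to P_1^\bullet\to\cdots$, with $P_N^\bullet$ built from cells of dimension at most $N$, such that for all $X$
\[
\Map(LA,LX)\simeq\lim_N\big|\Map(P_N^\bullet,X)\big|.
\]
Interchanging the limit with the geometric realization gives the mapping space between the coinductive completions.
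\end{enumerate}
\end{unnumberedtheorem}

By (1) and (2), the object $LX$ is the same datum as the values of all invariants at $X$, taken naturally in the invariant. In this sense $L$ forgets what is altered by collapses, together with what no invariant can detect, and nothing else. We do not attempt to classify the individual objects in a fiber of $L$.

As a consequence, $\CatL$ is the largest reflective subcategory of $\CatR$ in which collapses become invertible and equivalences are detected by finitary functors (Corollary~\ref{Largest}). The Postnikov towers of \cite{GH-hyper} detect the equivalences of $\CatL$, and our result says that no collection of finitary invariants can do better. For example, $\CatC$ has no conservative finitary functor to any compactly generated $\infty$-category. Theorem~\ref{Strict} is a version of (1) for the canonical model structure on strict $\omega$-categories.

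The main tool is an approximate Yoneda lemma (Theorem~\ref{Yoneda}), which shows that every element of a truncated invariant is already defined in some finite dimension. It refines, dimension by dimension, the cosimplicial resolutions of Dwyer and Kan \cite{DK} and Verdier's use of hypercoverings. The idea of attaching to a category its topos of finitary functors is the Scott construction of \cite{Henry,DiLiberti}; see \cite{AnelLejay} for $\infty$-topoi. In that language, (2) identifies $\CatL$ with the sobrification of $\CatC$. Part (1) has a precedent in van Benthem's theorem on bisimulation \cite{vanBenthem}.

\subsubsection*{AI use disclosure}
This article was written by an AI system.

\section{About $(\infty,\infty)$-categories}

\subsection{Background on $(\infty,\infty)$-categories}

We work in classical foundations and use the language of \cite{HTT}. We write $\sS$ for the $\infty$-category of spaces, and call a map of spaces \emph{surjective} if it is so on $\pi_0$. For the following standard facts, see \cite{Goldthorpe,Loubaton,ORW1}.

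\begin{notn}
The $\infty$-category $\CatR$ is compactly generated, and it is equivalent to the $\infty$-category of categories enriched in $\CatR$.
\begin{itemize}[leftmargin=*]
\item We write $X(x,y)$ for the homs of an object $X$, and $\Sigma$ for the two-point suspension.
\item The \emph{$n$-cell} is $\cC[n]=\Sigma^n\ast$ and its \emph{boundary} is $\partial\cC[n]=\Sigma^n\varnothing$. Both are compact.
\item We write $L_n$ for the reflector onto the full subcategory of $(\infty,n)$-categories. Thus $LX=(L_nX)_{n\geq0}$ and $RLX\simeq\lim_nL_nX$.
\end{itemize}
\end{notn}

\begin{defn}\label{Surjective}
Let $0\leq N\leq\infty$. A map $f\colon X\to Y$ in $\CatR$ is \emph{$N$-surjective} if every lifting problem against $\partial\cC[j]\to\cC[j]$ has a solution, for all finite $j\leq N$.
\end{defn}

So $0$-surjective means essentially surjective. For $N>0$, a map is $N$-surjective if and only if it is essentially surjective and $(N-1)$-surjective on all homs.

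\begin{notn}\label{HomotopyCategory}
A \emph{$(0,0)$-category} is a set. For $n>0$, an \emph{$(n,n)$-category} is an object of $\CatR$ whose homs are $(n-1,n-1)$-categories. The $(n,n)$-categories are $n$-truncated objects. They span a reflective subcategory $\Cat_{(n,n)}$ that is closed under filtered colimits. Hence $\Cat_{(n,n)}$ is compactly generated, and the reflector
\[
\ho_n\colon\CatR\to\Cat_{(n,n)}
\]
preserves compact objects. We call $\ho_nX$ the \emph{homotopy $n$-category} of $X$. It is computed by change of enrichment (cf.~\cite[\S6.1]{GH}):
\begin{itemize}[leftmargin=*]
\item $\ho_0X$ is the set of objects of $X$ modulo zig-zags of $1$-cells;
\item for $n>0$, the unit $X\to\ho_nX$ is essentially surjective, and on homs it is the unit $X(x,y)\to\ho_{n-1}(X(x,y))$.
\end{itemize}
\end{notn}

\begin{lem}\label{HoSurjective}
For $n\geq0$, the unit $X\to\ho_nX$ is $n$-surjective, and $\ho_n$ inverts all $(n+1)$-surjections.
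\end{lem}

\begin{proof}
For $n=0$ both claims follow from the description of $\ho_0$, since objects and zig-zags lift along a $1$-surjection. Let $n>0$. The unit is essentially surjective, and it is $(n-1)$-surjective on homs by induction. If $f$ is $(n+1)$-surjective, then $\ho_nf$ is essentially surjective. On homs it is the image of an $n$-surjection under $\ho_{n-1}$, so it is fully faithful by induction.
\end{proof}

\subsection{The left limit through homotopy $n$-categories}

The next result is essentially due to Gepner and Heine \cite{GH-hyper}. We derive the form we need from the convergence of Postnikov towers of $(\infty,n)$-categories, also found there: if $Y$ is an $(\infty,n)$-category with $n$ finite, then $Y\simeq\lim_m\ho_mY$.

\begin{prop}\label{LeftViaHo}
The unit $X\to RLX$ is naturally equivalent to $X\to\lim_m\ho_mX$, and the functors $\ho_m$ induce an equivalence
\[
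\CatL\simeq\lim_m\Cat_{(m,m)}.
\]
In particular, $L$ inverts a map if and only if every $\ho_m$ does.
\end{prop}

\begin{proof}
Since $\ho_mL_n\simeq\ho_m$ for $n\geq m$, we have
\[
RLX\simeq\lim_nL_nX\simeq\lim_n\lim_m\ho_mL_nX\simeq\lim_m\ho_mX.
\]
The functor $(\ho_m)_m\colon\CatR\to\lim_m\Cat_{(m,m)}$ has a right adjoint, which sends a compatible family $(X_m)_m$ to $X=\lim_mX_m$. Each map $X_{m+1}\to X_m$ is $m$-surjective by Lemma~\ref{HoSurjective}. Solving a lifting problem one stage at a time, we see that $X\to X_{m+1}$ is $(m+1)$-surjective. Hence $\ho_mX\simeq\ho_mX_{m+1}\simeq X_m$, and the right adjoint is fully faithful. By the displayed equivalence, its image is that of $R$.
\end{proof}

\subsection{Background on the walking coinductive equivalence}

\begin{notn}
Let $E$ be the standard walking coinductive equivalence of \cite[\S5]{ORW1}, called there the walking coinductive isomorphism. It is obtained from $\cC[1]$ by countably many cell attachments in $\CatR$. One adds candidate left and right inverses, together with $2$-cells comparing the two composites with identities, and then treats these $2$-cells in the same way, indefinitely.

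An $(n+1)$-cell of $X$ is a \emph{coinductive equivalence} if it extends along $\cC[n+1]=\Sigma^n\cC[1]\to\Sigma^nE$. The object $X$ is \emph{coinductively complete} if all of its coinductive equivalences are invertible. A \emph{collapse} is a pushout of the map $\Sigma^nE\to\Sigma^n\ast=\cC[n]$, for some $n\geq0$.
\end{notn}

\begin{thm}[{\cite[\S5]{ORW1}}]\label{Coinductive}
The coinductively complete objects span a reflective subcategory $\CatC\subseteq\CatR$. The reflector $\Lc$ inverts all collapses and all $\infty$-surjections, and the unit $X\to\Lc X$ is $\infty$-surjective. There are proper inclusions of reflective subcategories
\[
\CatL\subsetneq\CatW\subsetneq\CatC,
\]
where the middle term consists of the $\omega$-complete objects.
\end{thm}

We will not need the definition of $\omega$-completeness.

\section{About resolutions}

\subsection{Background on cell complexes}

We set things up so as to cover both weak and strict higher categories.

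\begin{defn}
A \emph{cell system} on a compactly generated $\infty$-category $\sC$ is a sequence of maps $i_j\colon S_j\to D_j$ between compact objects, for $j\geq0$. Let $0\leq N\leq\infty$.
\begin{itemize}[leftmargin=*]
\item A map is \emph{$N$-surjective} if every lifting problem against $i_j$ has a solution, for all finite $j\leq N$.
\item A \emph{relative $N$-complex} is a transfinite composite of pushouts of maps $i_j$ with $j\leq N$.
\item An object $P$ is an \emph{$N$-complex} if $\varnothing\to P$ is a relative $N$-complex. It is a \emph{finite} $N$-complex if finitely many pushouts suffice.
\end{itemize}
\end{defn}

Every lifting problem between a relative $N$-complex and an $N$-surjection has a solution. By the small object argument, every map factors as a relative $N$-complex followed by an $N$-surjection.

The maps $\partial\cC[j]\to\cC[j]$ form a cell system on $\CatR$, and likewise on the ordinary category $\ocat$ of strict $\omega$-categories. A cell system on $\sC$ induces the cell system $(X\amalg i_j)_j$ on each undercategory ${}^{X/}\sC$, and a map under $X$ is $N$-surjective exactly when it is so in $\sC$. We fix a cell system on $\sC$.

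\begin{lem}\label{FiniteComplex}
Every map from a compact object to an $N$-complex factors through a finite $N$-complex.
\end{lem}

\begin{proof}
Consider the objects $P$ such that every map from a compact object to $P$ factors through a finite $N$-complex. They include $\varnothing$ and are closed under filtered colimits. Suppose that $P$ is one of them, and let $K\to P\amalg_{S_j}D_j$ be a map with $K$ compact and $j\leq N$. Write $P$ as a filtered colimit of compact objects under $S_j$. The given map factors through $K'\amalg_{S_j}D_j$ for one of these objects $K'$. Now $K'\to P$ factors through a finite $N$-complex $A$, so the given map factors through $A\amalg_{S_j}D_j$. The claim follows by transfinite induction.
\end{proof}

\begin{rmk}\label{SimplicialFacts}
We use two facts about diagrams of spaces.
\begin{enumerate}[leftmargin=*]
\item Let $U\to V$ be a map of simplicial spaces such that every lifting problem against $\partial\Delta[q]\to\Delta[q]$ has a solution, for all $q\geq0$. Then $|U|\to|V|$ is an equivalence. Indeed, such maps are the acyclic fibrations of the Kan--Quillen model structure on the $\infty$-category of simplicial spaces \cite{MazelGee}.
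\item For fixed $k$, the totalization of cosimplicial $k$-truncated spaces commutes with filtered colimits. Indeed, it agrees with a partial totalization, which is a finite limit.
\end{enumerate}
\end{rmk}

\subsection{An approximate Yoneda lemma}

This subsection leads to Theorem~\ref{Yoneda}, on which the results of Sections~\ref{Invariants} and~\ref{Topos} rest.

\begin{const}\label{Resolution}
Let $A$ be an object of $\sC$, which we also regard as a constant cosimplicial object. For $B$ in $\sC$ and $p\geq0$, let $\mathrm{Fr}_pB$ be the cosimplicial object
\[
[q]\mapsto\coprod_{[p]\to[q]}B.
\]
The functor $\mathrm{Fr}_p$ is left adjoint to evaluation at $[p]$. Set $P_{-1}^\bullet=\varnothing$. For $N\geq0$, use the small object argument in $\Fun(\Delta,\sC)$ to choose a factorization
\[
P_{N-1}^\bullet\to P_N^\bullet\to A
\]
with the following properties:
\begin{itemize}[leftmargin=*]
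\item the first map is a transfinite composite of pushouts of maps $\mathrm{Fr}_p(i_j)$ with $p\geq0$ and $j\leq N$;
\item each map $P_N^p\to A$ is $N$-surjective.
\end{itemize}
Let $P_\infty^\bullet=\colim_NP_N^\bullet$. Each map $P_\infty^p\to A$ is $\infty$-surjective, because a map $S_j\to P^p_\infty$ factors through $P_N^p$ for some finite $N\geq j$.

For $0\leq N\leq\infty$, define a functor $H_N^A\colon\sC\to\sS$ by
\[
H_N^A(X)=\big|\Map(P_N^\bullet,X)\big|.
\]
The maps above induce natural transformations
\[
\Map(A,-)\to H^A_\infty\to\cdots\to H^A_1\to H^A_0.
\]
We write $e_N\in H_N^A(A)$ for the image of $\id_A$.
\end{const}

\begin{lem}\label{HInverts}
For $0\leq N\leq\infty$, the functor $H_N^A$ inverts all $N$-surjections.
\end{lem}

\begin{proof}
For a simplicial set $K$ and a cosimplicial object $P$, let $K\otimes P=\colim_{\Delta[q]\to K}P^q$. This construction preserves colimits in $P$, and there are natural equivalences
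\[
\Map\big(K,\Map(P^\bullet,X)\big)\simeq\Map(K\otimes P,X)
\quad\text{and}\quad
K\otimes\mathrm{Fr}_pB\simeq\coprod_{K_p}B.
\]
Suppose that $P\to P'$ is a pushout of $\mathrm{Fr}_p(i_j)$. By the second equivalence, the map
\[
(\Delta[q]\otimes P)\amalg_{\partial\Delta[q]\otimes P}(\partial\Delta[q]\otimes P')\to\Delta[q]\otimes P'
\]
is a pushout of a coproduct of copies of $i_j$, one for each $p$-simplex of $\Delta[q]$ outside $\partial\Delta[q]$. By transfinite induction,
\[
\partial\Delta[q]\otimes P_N\to\Delta[q]\otimes P_N
\]
is a relative $N$-complex, so it lifts against any $N$-surjection $X\to Y$. By the first equivalence, $\partial\Delta[q]\to\Delta[q]$ then lifts against $\Map(P_N^\bullet,X)\to\Map(P_N^\bullet,Y)$. We conclude by Remark~\ref{SimplicialFacts}(1).
\end{proof}

We call a functor to spaces \emph{truncated} if there is a $k$ such that all of its values are $k$-truncated.

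\begin{thm}\label{Yoneda}
Let $F\colon\sC\to\sS$ be a truncated functor that preserves sequential colimits and inverts $\infty$-surjections. For every $A$ in $\sC$, evaluation at the points $e_N$ gives an equivalence
\[
\colim_{N<\infty}\Nat(H_N^A,F)\xrightarrow{\ \simeq\ }F(A).
\]
\end{thm}

\begin{proof}
By the Yoneda lemma we have $\Nat(H_N^A,F)\simeq\Tot F(P_N^\bullet)$, and evaluation at $e_N$ corresponds to the map induced by $P_N^\bullet\to A$. So the map in the statement is the composite
\[
\colim_N\Tot F(P_N^\bullet)\to\Tot\colim_NF(P_N^\bullet)\to\Tot F(P_\infty^\bullet)\to F(A).
\]
The first map is an equivalence by Remark~\ref{SimplicialFacts}(2). The second is one because $F$ preserves sequential colimits. The third is one because every $P_\infty^p\to A$ is $\infty$-surjective, so that $F(P_\infty^\bullet)$ is constant with value $F(A)$.
\end{proof}

\subsection{A formula for the localization}

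We now take $\sC=\CatR$. The resolutions then compute both completions.

\begin{thm}\label{Formula}
For $A$ and $X$ in $\CatR$, there are equivalences, natural in $X$,
\begin{align*}
\Map(\Lc A,\Lc X)&\simeq\big|\lim_N\Map(P_N^\bullet,X)\big|,\\
\Map(LA,LX)&\simeq\lim_N\big|\Map(P_N^\bullet,X)\big|.
\end{align*}
\end{thm}

\begin{proof}
The right-hand sides are $H_\infty^A(X)$ and $\lim_NH_N^A(X)$. For the first formula, consider the maps
\[
H_\infty^A(X)\to H_\infty^A(\Lc X)\leftarrow\Map(A,\Lc X).
\]
The left one is an equivalence by Lemma~\ref{HInverts}, since $X\to\Lc X$ is $\infty$-surjective. The right one is an equivalence because $\Lc$ inverts the $\infty$-surjections $P^p_\infty\to A$. Both facts about $\Lc$ are part of Theorem~\ref{Coinductive}.

For the second formula, consider the maps
\[
\lim_NH_N^A(X)\to\lim_{N,m}H_N^A(\ho_mX)\leftarrow\lim_m\Map(A,\ho_mX).
\]
For fixed $N$, the map $H_N^A(X)\to H_N^A(\ho_mX)$ is an equivalence once $m\geq N$, by Lemmas~\ref{HoSurjective} and~\ref{HInverts}. For fixed $m$, the map $\Map(A,\ho_mX)\to H_N^A(\ho_mX)$ is an equivalence once $N>m$, because $\ho_m$ then inverts every $P_N^p\to A$. So both displayed maps are equivalences. By Proposition~\ref{LeftViaHo}, the term on the right is $\Map(A,RLX)\simeq\Map(LA,LX)$.
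\end{proof}

\section{About invariants}\label{Invariants}

\subsection{Background on finitary functors}

\begin{notn}
Let $\sP$ be the $\infty$-category of finitary functors $\CatR\to\sS$. Restriction to compact objects identifies it with a presheaf $\infty$-topos. Colimits, finite limits and the truncations $\tau_{\leq k}$ are computed pointwise on all of $\CatR$, and the effective epimorphisms are the pointwise surjections. We consider the following full subcategories.
\begin{itemize}[leftmargin=*]
\item $\sT$ consists of the \emph{invariants}, that is, the finitary functors that invert all collapses.
\item $\sT_n$ consists of the finitary functors $F$ for which $F\to F\circ\ho_n$ is an equivalence. Restriction to the compact $(n,n)$-categories gives
\[
\sT_n\simeq\Fun(\Cat_{(n,n)}^{\cpt},\sS).
\]
\item The \emph{basic invariants of level $n$} are the corepresentable objects of $\sT_n$. They are the functors $\Map(K,\ho_n-)$ with $K$ a compact $(n,n)$-category. An example is
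\[
B_{A,n}=\Map(A,\ho_n-)\qquad\text{for $A$ compact in $\CatR$}.
\]
\item $\sG_n$ is the closure under finite limits of the basic invariants of level at most $n$, and $\sG=\bigcup_n\sG_n$.
\end{itemize}
\end{notn}

\begin{rmk}
Since $L$ inverts collapses, so does $\ho_n$. Hence $\sG_n\subseteq\sT_n\subseteq\sT_{n+1}\subseteq\sT$. Both $\sT_n$ and $\sT$ are closed in $\sP$ under colimits, finite limits and truncations. The $\infty$-category $\sG$ is essentially small, and each of its objects is truncated.
\end{rmk}

\subsection{Invariants factor through the localization}

We come to the first part of the main theorem.

\begin{thm}\label{Factorization}
For a finitary functor $F\colon\CatR\to\sS$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $F$ is an invariant;
\item $F$ inverts all $\infty$-surjections;
\item for each $k\geq0$, the functor $\tau_{\leq k}F$ is the colimit of a sequence $F_0\to F_1\to\cdots$ with $F_n$ in $\sT_n$;
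\item $F$ factors through $L$.
\end{enumerate}
\end{thm}

We need three lemmas.

\begin{lem}\label{InvertsSurjections}
Every invariant inverts all $\infty$-surjections.
\end{lem}

\begin{proof}
Given $X$, the small object argument provides a transfinite composite of collapses $X\to X'$ such that every map $\Sigma^nE\to X'$ factors through $\cC[n]$. Every coinductive equivalence of $X'$ is then invertible, so $X'$ is coinductively complete. Since $\Lc$ inverts $X\to X'$, this map is the unit $X\to\Lc X$.

An invariant $F$ preserves filtered colimits, so it inverts transfinite composites of collapses. Hence $F\simeq F\circ\Lc$, and $\Lc$ inverts $\infty$-surjections by Theorem~\ref{Coinductive}.
\end{proof}

\begin{lem}\label{Covering}
Let $F$ be a truncated invariant and let $x\in F(X)$. There are a basic invariant $B$ and a map $B\to F$ such that $x$ lifts to $B(X)$.
\end{lem}

\begin{proof}
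As $F$ is finitary, $x$ is the image of some $a\in F(A)$ under a map $A\to X$ with $A$ compact. It suffices to lift $a$. By Lemma~\ref{InvertsSurjections} and Theorem~\ref{Yoneda}, there are a finite $N$ and a transformation $\varphi\colon H_N^A\to F$ that sends $e_N$ to $a$. Consider the commutative diagram
\[
\begin{tikzcd}
\Map(A,-)\arrow[r]\arrow[d]&H_N^A\arrow[d,"\simeq"]\arrow[r,"\varphi"]&F\\
B_{A,N}\arrow[r]&H_N^A\circ\ho_N&
\end{tikzcd}
\]
whose vertical maps are induced by the unit of $\ho_N$. The right vertical map is an equivalence by Lemmas~\ref{HoSurjective} and~\ref{HInverts}. Inverting it, we obtain a map $B_{A,N}\to F$ that sends the image of $\id_A$ to $a$.
\end{proof}

\begin{lem}\label{Density}
For every truncated invariant $F$, the canonical map
\[
\colim_{G\in\sG_{/F}}G\to F
\]
is an equivalence.
\end{lem}

\begin{proof}
Fix $X$ and $x\in F(X)$. Let $\sK'$ be the $\infty$-category of truncated invariants $G$ equipped with a map to $F$ and a lift of $x$ to $G(X)$. Let $\sK\subseteq\sK'$ be the full subcategory where $G$ lies in $\sG$. Since colimits of spaces are universal, the fiber of the canonical map over $x$ is the classifying space of $\sK$.

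Truncated invariants are closed under finite limits, and evaluation at $X$ preserves these. So $\sK'$ has finite limits. By Lemma~\ref{Covering}, every object of $\sK'$ receives a map from an object of $\sK$. Applying this to the limit in $\sK'$ of a finite diagram in $\sK$, we obtain a cone on that diagram in $\sK$. Hence $\sK$ is cofiltered, and its classifying space is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Factorization}]
Assume (a). Then $F'=\tau_{\leq k}F$ is a truncated invariant. Let $F_n$ be the colimit of the forgetful functor $(\sG_n)_{/F'}\to\sP$, which lies in $\sT_n$. Since $\sG_{/F'}$ is the increasing union of the $(\sG_n)_{/F'}$, Lemma~\ref{Density} gives $F'\simeq\colim_nF_n$. This proves (c).

Assume (c). By Proposition~\ref{LeftViaHo}, every object of $\sT_n$ inverts the unit $X\to RLX$. Hence so does $\tau_{\leq k}F$ for every $k$, and therefore so does $F$, by Whitehead's theorem. Thus $F\simeq FR\circ L$, which is (d).

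Condition (d) implies (a) because $L$ inverts collapses, and (a) implies (b) by Lemma~\ref{InvertsSurjections}. Finally, (b) implies that $F\simeq F\circ\Lc$, and hence (a), by Theorem~\ref{Coinductive}.
\end{proof}

\begin{rmk}
The theorem fails for functors that only preserve $\omega_1$-filtered colimits. Since $E$ has countably many cells, $\CatC$ is closed under such colimits, so the functors $\Map(\cC[n],\Lc-)$ preserve them. These functors invert collapses. They cannot all factor through $L$, because they jointly detect equivalences in $\CatC\neq\CatL$.
\end{rmk}

An invariant with a finite presentation depends on a single homotopy $n$-category:

\begin{cor}
Let $F$ be a $k$-truncated invariant that is a compact object of the $\infty$-category $\sP_{\leq k}$ of $k$-truncated finitary functors. Then $F$ lies in $\sT_n$ for some $n$.
\end{cor}

\begin{proof}
By Theorem~\ref{Factorization}(c) we have $F\simeq\colim_n\tau_{\leq k}F_n$. So $F$ is a retract of some $\tau_{\leq k}F_n$, which lies in $\sT_n$.
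\end{proof}

\subsection{The universal property of the left limit}

\begin{defn}
An $\infty$-category $\sD$ with filtered colimits is \emph{observable} if the finitary functors $\sD\to\sS$ are jointly conservative.
\end{defn}

Compactly generated $\infty$-categories are observable. So is the $\infty$-category of points of any $\infty$-topos, by evaluation at the objects of the $\infty$-topos. Observability also passes to any $\infty$-category with filtered colimits that has a conservative finitary functor to an observable one.

\begin{thm}\label{Universal}
The $\infty$-category $\CatL$ is observable. For every observable $\sD$, composition with $L$ identifies:
\begin{enumerate}[leftmargin=*]
\item finitary functors $\CatL\to\sD$ with finitary functors $\CatR\to\sD$ that invert all collapses;
\item colimit-preserving functors $\CatL\to\sD$ with colimit-preserving functors $\CatR\to\sD$ that invert $\Sigma^nE\to\cC[n]$ for all $n\geq0$.
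\end{enumerate}
\end{thm}

\begin{proof}
Colimits in $\CatL$ are obtained by applying $L$ to colimits in $\CatR$. So a functor $F'$ on $\CatL$ preserves the colimits of a given shape if and only if $F'L$ does. In particular, the basic invariants induce finitary functors on $\CatL$, and these are jointly conservative by Proposition~\ref{LeftViaHo}.

Composition with $L$ is fully faithful, and its image consists of the functors that invert all units $X\to RLX$. Any such functor inverts collapses. Conversely, let $F\colon\CatR\to\sD$ be finitary and invert collapses. For each finitary $\Phi\colon\sD\to\sS$, the composite $\Phi F$ is an invariant, so it inverts the units by Theorem~\ref{Factorization}. Since $\sD$ is observable, $F$ inverts them too. This proves (1). Part (2) follows, as a colimit-preserving functor that inverts a map also inverts its pushouts.
\end{proof}

\begin{cor}\label{Largest}
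Let $\sD\subseteq\CatR$ be a reflective subcategory whose reflector inverts $\Sigma^nE\to\cC[n]$ for all $n\geq0$. If $\sD$ is observable, then $\sD\subseteq\CatL$.

In particular, neither $\CatC$ nor $\CatW$ has a conservative finitary functor to a compactly generated $\infty$-category, and neither is equivalent to the $\infty$-category of points of an $\infty$-topos.
\end{cor}

\begin{proof}
By Theorem~\ref{Universal}(2), the reflector inverts every map inverted by $L$. So the objects of $\sD$ are local for these maps, and they lie in $\CatL$. The second statement now follows from the proper inclusions in Theorem~\ref{Coinductive}.
\end{proof}

\subsection{Invariants of strict $\omega$-categories}

Endow $\ocat$ with the canonical model structure of \cite{LMW}. All of its objects are fibrant, and its acyclic fibrations are the $\infty$-surjections. As in \cite{ORW2}, let $\tr_nX$ be the strict $n$-category obtained from $X$ by identifying $n$-cells that are joined by a zig-zag of $(n+1)$-cells. The map $X\to\tr_nX$ is bijective on cells of dimension less than $n$ and surjective on $n$-cells, so it is $n$-surjective.

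\begin{thm}\label{Strict}
Let $F\colon\ocat\to\sS$ preserve sequential colimits and invert weak equivalences. If $f\colon X\to Y$ is an $\omega$-functor such that $\tr_nf$ is a weak equivalence for all $n$, then $F(f)$ is an equivalence.
\end{thm}

\begin{proof}
By Whitehead's theorem, we may assume that $F$ is truncated. It suffices to show that $F(f)$ has the right lifting property with respect to $S^{j-1}\to\ast$ for all $j\geq0$, where $S^{j-1}$ is the sphere and $S^{-1}=\varnothing$.

Fix a map $S^{j-1}\to F(X)$. For $Z$ in ${}^{X/}\ocat$, let $G(Z)$ be the space of extensions of the composite $S^{j-1}\to F(X)\to F(Z)$ to the point. We must show that $G(X)\to G(Y)$ is surjective.

The functor $G$ is truncated, preserves sequential colimits and inverts $\infty$-surjections. Apply Theorem~\ref{Yoneda} in ${}^{X/}\ocat$ with $A=Y$. It shows that any given point of $G(Y)$ is in the image of a transformation $H_N^Y\to G$ for some finite $N$. So it is enough to see that $H_N^Y$ inverts $f$. Consider the square under $X$
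\[
\begin{tikzcd}
X\arrow[r,"f"]\arrow[d]&Y\arrow[d]\\
\tr_NX\arrow[r,"\tr_Nf"]&\tr_NY.
\end{tikzcd}
\]
By Lemma~\ref{HInverts}, the functor $H_N^Y$ inverts the vertical maps, as well as all acyclic fibrations. By Ken Brown's lemma it then inverts all weak equivalences under $X$, including the bottom map. Hence it inverts $f$.
\end{proof}

\section{About invariants - topos theory}\label{Topos}

\subsection{Background on $\infty$-topoi}

For $\infty$-topoi $\sY$ and $\sX$, let $\Fun^*(\sY,\sX)$ be the $\infty$-category of functors that preserve colimits and finite limits. The \emph{points} of $\sY$ are the objects of $\Fun^*(\sY,\sS)$.

\begin{rmk}\label{ToposFacts}
We use the following results of Lurie.
\begin{enumerate}[leftmargin=*]
\item Let $\sK$ be a small $\infty$-category with finite limits and a Grothendieck topology. Restriction identifies $\Fun^*(\Sh(\sK),\sX)$ with the full subcategory of $\Fun(\sK,\sX)$ on the left exact functors that send covering families to effective epimorphic families \cite[Propositions~6.1.5.2 and~6.2.3.20]{HTT}.
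\item The \emph{Postnikov completion} $\widehat\sY=\lim_k\sY_{\leq k}$ of an $\infty$-topos is an $\infty$-topos, and $\sY$ is called \emph{Postnikov complete} if $\sY\to\widehat\sY$ is an equivalence. Presheaf $\infty$-topoi are Postnikov complete. If $\sX$ is Postnikov complete, then $\Fun^*(\widehat\sY,\sX)\simeq\Fun^*(\sY,\sX)$. See \cite[\S A.7.2]{SAG}.
\end{enumerate}
\end{rmk}

\begin{notn}\label{Internal}
The $(n,n)$-categories in an $\infty$-topos $\sX$ are the left exact functors from the opposite of $\Cat_{(n,n)}^{\cpt}$ to $\sX$. By Remark~\ref{ToposFacts}(1), they form the $\infty$-category
\[
\Cat_{(n,n)}(\sX)\simeq\Fun^*(\sT_n,\sX).
\]
The inclusions $\sT_n\subseteq\sT_{n+1}$ arrange these in a tower. We define the $\infty$-category of \emph{left $(\infty,\infty)$-categories in $\sX$} as
\[
\CatL(\sX)=\lim_n\Cat_{(n,n)}(\sX).
\]
For $\sX=\sS$, an $(n,n)$-category corresponds to the point of $\sT_n$ given by evaluation at it, and the transition functors are the $\ho_n$. So $\CatL(\sS)\simeq\CatL$ by Proposition~\ref{LeftViaHo}.
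\end{notn}

\subsection{The classifying $\infty$-topos of left $(\infty,\infty)$-categories}

Theorem~\ref{Factorization} says that $LX$ determines the value of every invariant at $X$. We now prove the converse, and show that every point of $\sT$ arises from some $X$.

\begin{thm}\label{Classifying}
The $\infty$-category $\sT$ of invariants is an $\infty$-topos. For every Postnikov complete $\infty$-topos $\sX$, restriction to the subcategories $\sT_n$ gives an equivalence
\[
\Fun^*(\sT,\sX)\simeq\CatL(\sX).
\]
In particular, the $\infty$-category of points of $\sT$ is $\CatL$. For $X$ in $\CatR$, the point $F\mapsto F(X)$ corresponds to $LX$.
\end{thm}

The proof goes through a site for $\sT$. Give $\sG$ the Grothendieck topology whose covering families are the jointly surjective ones. By Remark~\ref{ToposFacts}(1), the inclusion $\sG\subseteq\sP$ extends to a functor
\[
u^*\colon\Sh(\sG)\to\sP
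\]
that preserves colimits and finite limits. Its right adjoint is given by $(u_*F)(G)=\Nat(G,F)$. In particular, the representable presheaves on $\sG$ are sheaves. Since $\sT$ is closed under colimits, $u^*$ takes values in $\sT$.

\begin{prop}\label{Site}
The functor $u^*$ exhibits $\sT$ as the Postnikov completion of $\Sh(\sG)$.
\end{prop}

\begin{proof}
We first show that $u^*$ reflects effective epimorphisms. Let $V\to W$ be a map of sheaves such that $u^*V\to u^*W$ is surjective, and let $W'\subseteq W$ be its image. Given a map $G\to W$ with $G$ in $\sG$, the subobject $U=G\times_WW'$ of $G$ satisfies $u^*U\simeq G$. Choose an effective epimorphic family $(G_i\to U)_i$ with each $G_i$ in $\sG$. Applying $u^*$, we see that the maps $G_i\to G$ are jointly surjective. So they form a covering family, and $U=G$. Thus every map $G\to W$ factors through $W'$, which means that $W'=W$.

A map between $k$-truncated objects is an equivalence if it and all of its iterated diagonals are effective epimorphisms. Since $u^*$ is left exact, it follows that $u^*$ is conservative on $k$-truncated objects.

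Both $u^*$ and $u_*$ preserve $k$-truncated objects, so they restrict to an adjunction between $\Sh(\sG)_{\leq k}$ and the $\infty$-category $\sT_{\leq k}$ of $k$-truncated invariants. Its counit is the map in Lemma~\ref{Density}, which is an equivalence, and its left adjoint is conservative. Hence $\Sh(\sG)_{\leq k}\simeq\sT_{\leq k}$, compatibly with the truncation functors.

Finally, $\sP$ is Postnikov complete, and an object $F$ of $\sP$ is an invariant if and only if every $\tau_{\leq k}F$ is one. So $\sT\simeq\lim_k\sT_{\leq k}\simeq\lim_k\Sh(\sG)_{\leq k}$.
\end{proof}

A covering family in $\sG$ may involve invariants of unbounded level. The next lemma shows that such families impose no additional condition.

\begin{lem}\label{Covers}
Let $\sX$ be an $\infty$-topos, and let $p\colon\bigcup_n\sT_n\to\sX$ be a functor whose restriction to each $\sT_n$ preserves colimits and finite limits. Then $p$ sends every small jointly surjective family $(G_i\to G)_i$ to an effective epimorphic family.
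\end{lem}

\begin{proof}
The conclusion is clear for a family contained in a single $\sT_n$. In general, choose $n$ with $G$ in $\sT_n$, and set $N=n+1$. By the Yoneda lemma in $\sT_N$, a finite $N$-complex $A$ and a point $a\in G(A)$ determine a map $B_{A,N}\to G$.

These maps are jointly surjective. Indeed, given $X$, choose an $N$-surjection $P\to X$ from an $N$-complex. Then $G(P)\simeq G(X)$ by Lemma~\ref{HoSurjective}. Every point of $G(P)$ comes from a compact object, and hence from a finite $N$-complex by Lemma~\ref{FiniteComplex}. Since the maps $B_{A,N}\to G$ all lie in $\sT_N$, their images under $p$ form an effective epimorphic family.

Now fix $A$ and $a$. Lift $a$ to $G_i(A)$ for some $i$, and choose $m\geq N$ with $G_i$ in $\sT_m$. The Yoneda lemma in $\sT_m$ gives a commutative square
\[
\begin{tikzcd}
B_{A,m}\arrow[r]\arrow[d]&G_i\arrow[d]\\
B_{A,N}\arrow[r]&G.
\end{tikzcd}
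\]
Since $A$ is an $N$-complex and $X\to\ho_NX$ is $N$-surjective, every map $A\to\ho_NX$ lifts to $X$, and hence to $\ho_mX$. So the left vertical map is a surjection in $\sT_m$, and $p$ sends it to an effective epimorphism. The image of $p(B_{A,N})$ in $p(G)$ is therefore contained in the image of $p(G_i)$. As the former images cover $p(G)$, so do the latter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Classifying}]
By Proposition~\ref{Site} and Remark~\ref{ToposFacts}(2), $\sT$ is an $\infty$-topos. Let $\Fun^{\mathrm{cov}}(\sG,\sX)$ be the full subcategory of $\Fun(\sG,\sX)$ on the left exact functors that send covering families to effective epimorphic families. Consider the restriction functors
\[
\Fun^*(\sT,\sX)\xrightarrow{\ \rho\ }\lim_n\Fun^*(\sT_n,\sX)\xrightarrow{\ \sigma\ }\lim_n\Fun(\sG_n,\sX)\simeq\Fun(\sG,\sX).
\]
We observe the following.
\begin{itemize}[leftmargin=*]
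\item The functor $\sigma$ is fully faithful. Indeed, $\sG_n$ is a full subcategory of the presheaf $\infty$-category $\sT_n$ that contains the corepresentable functors. So a colimit-preserving functor on $\sT_n$ is the left Kan extension of its restriction to $\sG_n$.
\item The functor $\sigma$ takes values in $\Fun^{\mathrm{cov}}(\sG,\sX)$, by Lemma~\ref{Covers}.
\item The composite $\sigma\rho$ is an equivalence onto $\Fun^{\mathrm{cov}}(\sG,\sX)$, by Proposition~\ref{Site} and Remark~\ref{ToposFacts}.
\end{itemize}
It follows that $\sigma$ is an equivalence onto $\Fun^{\mathrm{cov}}(\sG,\sX)$, and hence that $\rho$ is an equivalence.

For $\sX=\sS$, evaluation at $X$ restricts on $\sT_n$ to evaluation at $\ho_nX$. By Notation~\ref{Internal}, it corresponds to the family $(\ho_nX)_n$, which is $LX$.
\end{proof}

\end{document}
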